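# Sharp conditions for the stability of periodic Hamilton–Jacobi homogenization under defects of either sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a non-periodic potential $W$ leaves the homogenized limit of a periodic action functional unchanged. The main theorem of Braides, Dal Maso and Le Bris (arXiv:2411.07756) asserts stability for $W\ge0$ with zero average on tubes through the origin in a dense set of directions. We show by a counterexample that this hypothesis is insufficient, and we replace it by a sharp criterion that allows both signs. The positive part of $W$ must be negligible along *some* tube near every curve. The negative part must be negligible along *every* Lipschitz graph. These conditions are necessary and sufficient for stability in a precise robust sense. We also compute the Γ-limit when the defects create wells deeper than those of the background.

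## 1. Introduction

### 1.1 Setting

Let $d\ge1$, $r>1$ and $r'=r/(r-1)$. A *background* is a continuous function $L(x,\xi)$ on $\mathbb R^d\times\mathbb R^d$, $\mathbb Z^d$-periodic in $x$, with
$$c_1|\xi|^r\le L(x,\xi)\le c_2(1+|\xi|^r),\qquad c_1,c_2>0 .$$
Put $V(x)=L(x,0)$. We call $L$ *natural* if $L(x,\xi)\ge V(x)$ for all $x,\xi$. Examples are $|\xi|^r+V(x)$, where $V\ge0$ is only a normalization, and every background that is convex and even in $\xi$.

A *perturbation* is a Borel function $W:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ that is bounded below. For a compact interval $I$, by default $[0,1]$, set
$$G_\varepsilon(u)=\int_I\Big[L\Big(\frac u\varepsilon,u'\Big)+W\Big(\frac u\varepsilon\Big)\Big]dt,\qquad u\in W^{1,r}(I;\mathbb R^d).$$
Γ-limits are taken with respect to uniform convergence. By coercivity, $L^r$ convergence and weak $W^{1,r}$ convergence give the same limits. We use the compactness of Γ-convergence and the lower semicontinuity of upper Γ-limits [8].

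Write $A(\gamma)=\int L(\gamma,\gamma')\,ds$. The periodic homogenization theorem [7, Theorem 15.3] states that
$$\bar L(\xi)=\lim_{T\to\infty}\frac1T\inf\{A(\gamma):\gamma(0)=0,\ \gamma(T)=T\xi\}$$
exists and is convex, and that for $W=0$ the Γ-limit is $\bar F(u)=\int_I\bar L(u')\,dt$. Let $\bar H$ be the convex conjugate of $\bar L$. For natural $L$ the formula gives $\bar L(0)=\min V$, so $\bar H\ge-\min V$.

We call $(L,W)$ **stable** if $G_\varepsilon$ Γ-converges to $\bar F$ as $\varepsilon\to0$.

### 1.2 Previous results

The most general stability statement I know is [1, Theorem 3.3]. It concerns $d\ge2$, $L=|\xi|^2+V$, and $0\le W\in L^p_{\rm unif}$ with $p>d/2$. It asserts stability if, for a dense set of $\xi$,
$$\lim_{R\to\infty}\frac1R\int_{B_R\cap(\mathbb R\xi+B_\rho)}W\,dx=0\quad\text{for all }\rho>0. \tag{T}$$
For $d=1$, stability holds when $W\ge0$ has zero mean [1, Theorem 2.4]. For $V=0$ and $W\le0$ vanishing at infinity, the Γ-limit is computed in [1, Theorem 6.1].

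Related results are the following.

- Lions and Souganidis showed that localized repulsive defects do not affect the limit; see the account in [3].
- Achdou and Le Bris found the limit for one compactly supported defect of a general convex Hamiltonian [3], and for structured defects leading to stratified problems [4].
- Dilute periodic and Bernoulli arrays of defects are studied in [5].
- In perforated domains, $o(R)$ missing holes in $B_R$ do not affect the limit, for a class of Hamiltonians [6].
- For viscous equations, stability holds for continuous $W\ge0$ vanishing at infinity [2].

Section 2 shows that **[1, Theorem 3.3] is false as stated, in every dimension $d\ge2$**. I refer throughout to the arXiv text of [1] and have not examined the full journal version. An improvement must therefore begin by finding the right hypothesis.

### 1.3 New results

Define
$$g=(W^+)^{1/r'},\qquad g_\rho(x)=\int_{B_\rho(x)}g\,dy,\qquad h_\rho(x)=\sup_{B_\rho(x)}W^- .$$
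In the quadratic case $g=\sqrt{W^+}$. Balls are open, so $g_\rho$ and $h_\rho$ are lower semicontinuous.

Call $u\in W^{1,1}(I;\mathbb R^d)$ *clear* if for each $\rho>0$ there are curves $v_\varepsilon\to u$ in $W^{1,1}$ such that
$$\int_I g_\rho(v_\varepsilon/\varepsilon)\,|v_\varepsilon'|\,dt\to0,$$
with the convention $\infty\cdot0=0$. This says that $g$ has vanishing average on a tube of radius $\rho$ that follows $u/\varepsilon$ and is allowed to bend. A *polygon* is a continuous piecewise affine curve with nonzero slopes.

For a unit vector $e$, let $\mathcal G(e,M,R)$ be the set of $M$-Lipschitz curves $\gamma:[-R,R]\to\bar B_{MR}$ with $e\cdot\gamma(t)=t$. Our two conditions are:

**(P)** Every polygon is clear.

**(N)** For all $e$, $M\ge1$ and $\rho>0$,
$$\lim_{R\to\infty}\ \sup_{\gamma\in\mathcal G(e,M,R)}\frac1R\int_{-R}^Rh_\rho(\gamma(t))\,dt=0 .$$

Write $\widetilde W\preceq W$ if $\widetilde W$ is a perturbation whose associated functions satisfy $\tilde g_1\le Cg_{\rho_0}$ and $\tilde h_1\le Ch_{\rho_0}$ for some $C,\rho_0$. This allows each defect to be reshaped, moved by a bounded distance, and multiplied by a bounded positive factor.

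**Theorem 1 (sharp stability criterion).**

(a) If $W\ge0$ satisfies (P), then $(L,W)$ is stable for every background $L$.

(b) If $W$ satisfies (P) and (N), and $L$ is natural, then $(L,W)$ is stable if and only if $V+W\ge\min V$ everywhere.

(c) $W$ satisfies (P) and (N) if and only if $(|\xi|^r+V,\widetilde W)$ is stable for every smooth periodic $V\ge0$ and every $\widetilde W\preceq W$ with $V+\widetilde W\ge\min V$.

By (c), no weaker hypothesis that is inherited under $\preceq$ gives stability for all periodic potentials. I do not claim that (P) and (N) are necessary for an individual pair $(L,W)$.

**Theorem 2 (explicit conditions).** Condition (P) holds in each of these cases:

(i) $R^{-d}\int_{B_R}g\to0$.

(ii) $g_1$ is bounded and, for a dense set of pairs $(a,b)$, we have $R^{-1}\int_{[Ra,Rb]+B_\rho}g\to0$ for all $\rho$.

(iii) $d\ge2$, $g_1$ is bounded, and $g$ satisfies (T) for almost every $\xi$. It suffices to have (T) for almost every $\xi$ in each member of a dense family of two-dimensional subspaces.

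Condition (N) holds if, for each $\delta>0$, the set $D_\delta=\{W<-\delta\}$ has one of these properties:

(iv) $D_\delta\cap B_R$ can be covered by balls whose radii are at least $1$ and have sum $o(R)$.

(v) $D_\delta$ lies within bounded distance of a locally finite set $Z$ such that $\operatorname{dist}(z,Z\setminus\{z\})\to\infty$ as $z\to\infty$ in $Z$.

Finally, if $d=1$, $W\ge0$ and $L=|\xi|^r+V$, then $(L,W)$ is stable if and only if (i) holds.

By Hölder's inequality, it is enough to verify (i), (ii) or (iii) with $W^+$ in place of $g$. Cases (ii) and (iii) are two corrected forms of [1, Theorem 3.3], with $W\in L^p_{\rm unif}$ weakened to $\sqrt W\in L^1_{\rm unif}$. Case (i) needs neither tubes nor uniform local bounds. It covers every $0\le W\in L^q$ with $1/r'\le q<\infty$.

To describe the limit when $V+W$ drops below $\min V$, set
$$m_\varepsilon(x)=\min\{(V+W)(x/\varepsilon),\ \min V\}.$$
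To ensure that the new wells can be reached, we assume
$$\sup_x\int_{B_1(x)}g(y)\,|x-y|^{1-d}\,dy<\infty. \tag{K}$$
By Hölder's inequality this holds if $W^+\in L^p_{\rm unif}$ with $p>d/r'$.

**Theorem 3 (the limit with deep wells).** Let $L$ be natural and let $W$ satisfy (P), (N) and (K). Along a sequence $\varepsilon\to0$, the functionals $G_\varepsilon$ Γ-converge if and only if $m_\varepsilon$ Γ-converges on $\mathbb R^d$ to some function $m$. The limit is then $\int_I\hat L(u,u')\,dt$, where $\hat L(x,\cdot)$ is the convex conjugate of
$$\hat H(x,p)=\max\{\bar H(p),\,-m(x)\}.$$
Recovery sequences can be chosen to preserve endpoint values.

Here are two examples.

- If $W$ is bounded, of any sign, and tends to $0$ at infinity, then $m=\min V$ off the origin and $m(0)=\inf(V+W)$. Since $u'=0$ a.e. on $\{u=0\}$, the limit is
$$\bar F(u)-\big(\min V-\inf(V+W)\big)\,|\{u=0\}|.$$
This extends [1, Theorem 6.1] to periodic backgrounds and sign-changing $W$.
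- Let $Z\subset\mathbb Z^d$ be maximal subject to $|z-z'|^2\ge\min(|z|,|z'|)$ for $z\ne z'$. Let $W=-1$ on $Z+[0,1)^d$ and $W=0$ elsewhere. Then (v) holds, and by maximality $\varepsilon Z$ becomes dense. So $m\equiv\min V-1$, and a defect of zero density replaces $\bar H$ by $\max\{\bar H,1-\min V\}$ at every point.

Section 9 gives the consequences for Hamilton–Jacobi equations.

**Borrowed ideas.** Averaging over small translations and over fans of segments comes from [1]. The time change in Lemma 6 is a form of the Maupertuis–Jacobi principle. Lemma 9 is a discrete rising-sun argument; it and condition (N) were suggested by the width of a set along cone-directed curves, due to Alberti, Csörnyei and Preiss [9]. Proposition 10 uses the blow-up method of Fonseca and Müller [10].

## 2. A dense set of directions is not enough

**Proposition 4.** Let $d\ge2$ and $L=|\xi|^2$. For a compact set $Q\subset[0,1]$ of positive measure, put
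$$Y=\{x:x_1\ge0,\ x_2\in x_1Q\},\qquad W(x)=(1-\operatorname{dist}(x,Y))^+ .$$
Then $W$ satisfies (T) for every $\xi\notin Y\cup(-Y)$, but $(L,W)$ is not stable.

If $Q$ is a Cantor set of positive measure, these $\xi$ form an open dense set. Since $W$ is nonnegative, bounded and Lipschitz, all hypotheses of [1, Theorem 3.3] then hold.

*Proof.* The set $Y$ is a closed cone. For $\xi\notin Y\cup(-Y)$ we have $\operatorname{dist}(t\xi,Y)\ge c|t|$ with $c>0$. So on each tube around $\mathbb R\xi$, the function $W$ vanishes outside a bounded set. This gives (T).

By the Lebesgue density theorem, choose $[s,s+\theta]\subset[0,1]$ with $\theta>0$ and $|Q\cap[s,s+\theta]|\ge3\theta/4$. Let $u(t)=e_1+(s+\theta t)e_2$. Then $\bar F(u)=\theta^2\le\theta$.

Suppose $u_\varepsilon\to u$ uniformly, and put $\phi_\varepsilon=(u_\varepsilon)_2/(u_\varepsilon)_1$. Then $\phi_\varepsilon(t)\to s+\theta t$ uniformly, and $|\phi_\varepsilon'|\le(\sqrt2+o(1))|u_\varepsilon'|$. Since $Y$ is a cone, $W(u_\varepsilon/\varepsilon)=1$ whenever $\phi_\varepsilon\in Q$. Using $|\xi|^2+1\ge2|\xi|$, we get
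$$G_\varepsilon(u_\varepsilon)\ge(\sqrt2-o(1))\int_0^1\mathbf 1_Q(\phi_\varepsilon)|\phi_\varepsilon'|\,dt\ge(\sqrt2-o(1))\,|Q\cap\phi_\varepsilon([0,1])| .$$
Hence
$$\liminf G_\varepsilon(u_\varepsilon)\ge\tfrac{3\sqrt2}4\,\theta>\bar F(u). \tag{1}$$
So the pair is not stable. ∎

The gap in the proof in [1] is the passage from $u(t)=t\xi$ to $u(t)=t\xi+q$. In microscopic variables this is a translation by about $q/\varepsilon$. Unless $q\in\mathbb R\xi$, it moves the curve out of every fixed tube around $\mathbb R\xi$. The conclusion at the curves $u(t)=t\xi$ is correct, and we recover it in Section 8.

## 3. Three lemmas

**Lemma 5.**

(a) For each $p\in\mathbb R^d$ there is $C_p\ge0$ such that every curve $\gamma:[0,S]\to\mathbb R^d$ satisfies
$$A(\gamma)+\bar H(p)S\ge p\cdot(\gamma(S)-\gamma(0))-C_p .$$

(b) Given $M,\delta>0$, the following holds for all large $T$. For each $k\in\mathbb Z^d$ with $|k|\le MT$ there is a Lipschitz path $\beta_k:[0,T]\to\mathbb R^d$ from $0$ to $k$ with $A(\beta_k)\le T(\bar L(k/T)+\delta)$.

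*Proof.* (a) Prolong $\gamma$ at each end by a segment of duration $1$ to a nearest lattice point. This adds a bounded amount $C$ to the action. Let $k\in\mathbb Z^d$ be the new displacement. Concatenating lattice translates of this curve gives
$$A(\gamma)+C\ge(S+2)\,\bar L\Big(\frac k{S+2}\Big)\ge p\cdot k-(S+2)\bar H(p).$$
Since $|k-(\gamma(S)-\gamma(0))|\le\sqrt d$, (a) follows.

(b) Fix a small $\eta>0$ and a finite $\eta$-net of $\bar B_M$. Given $k$, take $\xi$ in the net with $|\xi-k/T|\le\eta$. For large $T$, uniformly over the net, we can go from $0$ to $(1-\eta)T\xi$ in time $(1-\eta)T$ with action at most $T(\bar L(\xi)+\eta)$. Then go straight to $k$ in time $\eta T$, at speed at most $M+1$.

The total action is at most $T(\bar L(\xi)+C_M\eta)$. The claim follows from the uniform continuity of $\bar L$ on $\bar B_M$, the continuity of $A$ on $W^{1,r}$, and the density of Lipschitz paths with given endpoints. ∎

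Put $A^+(\gamma)=A(\gamma)+\int W^+(\gamma)\,ds$. The next lemma explains the exponent $1/r'$: high barriers should be crossed quickly.

**Lemma 6 (time change).** Let $\beta:[0,S]\to\mathbb R^d$ be $M$-Lipschitz, with $\alpha:=\frac1S\int_0^Sg(\beta)\,ds<\infty$. There is $\tilde\beta\in W^{1,r}([0,S];\mathbb R^d)$ with the same endpoints such that
$$\|\tilde\beta-\beta\|_\infty\le M\alpha S,\qquad A^+(\tilde\beta)\le A(\beta)+C_M\,\alpha(1+\alpha^{r'})S .$$

*Proof.* Let $\lambda=\max\{1,W^+(\beta)^{1/r}\}$, which is finite a.e., and let $\tau(s)=\int_0^s\lambda^{-1}$. Since $\tau'>0$ a.e., the inverse of $\tau$ is absolutely continuous. On $\{\lambda>1\}$ we have $g(\beta)=\lambda^{r-1}>1$. Hence
$$0\le s-\tau(s)\le S-\tau(S)\le|\{\lambda>1\}|\le\alpha S .$$
A change of variables gives
$$A^+(\beta\circ\tau^{-1})=\int_0^S\frac{L(\beta,\lambda\beta')+W^+(\beta)}{\lambda}\,ds .$$
Where $\lambda=1$ we have $W^+(\beta)\le1$, so the integrand is at most $L(\beta,\beta')+g(\beta)$. Where $\lambda>1$ it is at most $(c_2(1+M^r)+1)\,g(\beta)$. So the integral is at most $A(\beta)+C_M\alpha S$.

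Choose $s_0$ with $g(\beta(s_0))\le\alpha$, and insert a pause of duration $S-\tau(S)$ at time $\tau(s_0)$. The pause costs at most $(c_2+\alpha^{r'})\alpha S$. The resulting curve $\tilde\beta$ has duration $S$, and its parametrization differs from that of $\beta$ by a time shift of at most $\alpha S$. ∎

**Lemma 7 (connecting paths).** Assume (K). If $S\ge1$ and $|x-y|\le MS$, there is a path from $x$ to $y$ of duration $S$ with $A^+\le C_MS$. It stays within distance $C_M$ of the affine path.

*Proof.* By subdividing, we may assume $1\le S\le2$. Let $B=B_1(x+(2M+2)e_1)$ and $N=4M+3$. For $z\in B$, both $|z-x|$ and $|z-y|$ lie in $[1,N]$. Substituting $w=t(z-x)$ gives
$$\int_B\int_0^1g(x+t(z-x))\,dt\,dz\le\int_{B_N}g(x+w)\int_{|w|/N}^{|w|}\frac{dt}{t^d}\,dw\le N^d\int_{B_N}\frac{g(x+w)}{|w|^{d-1}}\,dw .$$
The right side is bounded uniformly in $x$ by (K), which also implies that $g_1$ is bounded. The same estimate holds with $y$ in place of $x$.

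So for some $z\in B$, the integral of $g$ along the broken line $x\to z\to y$ is at most $C_M$. Traverse each leg in time $S/2$ and apply Lemma 6. ∎

## 4. The upper bound

**Proposition 8.** For every background and every clear polygon $u$,
$$\Gamma\text{-}\limsup_{\varepsilon\to0}G_\varepsilon(u)\le\bar F(u).$$
Under (P), this holds for all $u\in W^{1,r}(I;\mathbb R^d)$.

*Proof.* Let $I=[0,b]$ and $M=\|u'\|_\infty+2$, and fix $\delta>0$.

*Step 1: constants.* Choose $T\ge\sqrt d$ so large that Lemma 5(b) applies and $\operatorname{Lip}(\bar L|_{\bar B_M})\sqrt d/T\le\delta$. Let $M_1\ge M$ be a common Lipschitz constant of the finitely many paths $\beta_k$. Choose $\eta\in(0,1)$ such that
$$|L(x+z,\xi)-L(x,\xi)|\le\delta\qquad\text{for all }x,\ |z|\le\eta,\ |\xi|\le M_1 .$$
Put $\rho=2M_1T+\sqrt d+1$. Take $v_\varepsilon$ from the definition of a clear curve, for this $\rho$.

*Step 2: normalization.* On each interval $J$ where $u$ has constant slope $\xi_J$, reparametrize $v_\varepsilon$ at constant speed. Line integrals are unchanged. The speed tends to $|\xi_J|>0$, and $\int_Jv_\varepsilon'\to|J|\xi_J$. Expanding the square shows that $v_\varepsilon'\to\xi_J$ in $L^2(J)$. We may therefore assume
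$$|v_\varepsilon'|\le M-1,\qquad v_\varepsilon\to u\text{ in }W^{1,2},\qquad\int_Ig_\rho(v_\varepsilon/\varepsilon)\,dt\to0 .$$
Put $S=b/\varepsilon$ and $\gamma(s)=v_\varepsilon(\varepsilon s)/\varepsilon$. Then $\int_0^Sg_\rho(\gamma)\,ds=o(S)$.

*Step 3: a nearly optimal path inside the tube.* Let $n=\lfloor S/T\rfloor$. For $0\le i\le n$, let $k_i$ be a lattice point nearest to $\gamma(iT)$. Then $|k_{i+1}-k_i|\le MT$. Define
$$\beta(s)=k_i+\beta_{k_{i+1}-k_i}(s-iT)\quad\text{on }[iT,(i+1)T],\ i<n,$$
and $\beta=k_n$ on $[nT,S]$. This path is $M_1$-Lipschitz, and $|\beta-\gamma|\le\rho-1$. Periodicity, the choice of $T$, and Jensen's inequality give
$$A(\beta)\le\int_0^S\bar L(\gamma')\,ds+2\delta S+c_2T .$$

*Step 4: translation and time change.* By Tonelli's theorem,
$$\int_{B_\eta}\int_0^Sg(\beta(s)+z)\,ds\,dz\le\int_0^Sg_\rho(\gamma)\,ds=o(S).$$
So for some $z=z_\varepsilon\in B_\eta$ we have $\int_0^Sg(\beta+z)\,ds=o(S)$. Also $A(\beta+z)\le A(\beta)+\delta S$.

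Apply Lemma 6 to $\beta+z$, with $\alpha=o(1)$, and set $u_\varepsilon(t)=\varepsilon\tilde\beta(t/\varepsilon)$. Then $u_\varepsilon\to u$ uniformly, and
$$G_\varepsilon(u_\varepsilon)\le\varepsilon A^+(\tilde\beta)\le\int_I\bar L(v_\varepsilon')\,dt+3\delta b+o(1)=\bar F(u)+3\delta b+o(1).$$
Letting $\delta\to0$ proves the first claim.

The second follows because polygons are dense in $W^{1,r}$, $\bar F$ is continuous there, and the upper Γ-limit is lower semicontinuous. ∎

**Proof of Theorem 1(a).** Since $W\ge0$, the lower bound follows from periodic homogenization. The upper bound is Proposition 8. ∎

## 5. The lower bound

A competitor need not be a Lipschitz graph, and it may spend most of its time in the negative defects. However, the points at which it makes new progress in a given direction do lie on a Lipschitz graph. This is why (N) suffices.

**Lemma 9.** Assume (N). Let $p\in\mathbb R^d$ and $E>\bar H(p)$. Let $u_\varepsilon\to u$ uniformly on $J=[t_1,t_2]$, with bounded energies $G_\varepsilon(u_\varepsilon;J)$. Suppose that
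$$L(u_\varepsilon/\varepsilon,u_\varepsilon')+W(u_\varepsilon/\varepsilon)+E\ge0\quad\text{a.e. on }J. \tag{2}$$
Then
$$\liminf G_\varepsilon(u_\varepsilon;J)\ge p\cdot(u(t_2)-u(t_1))-E|J| .$$

*Proof.* For $p=0$ this follows from (2). Otherwise put $e=p/|p|$ and $\delta=E-\bar H(p)$.

By coercivity the curves $u_\varepsilon$ have bounded length. Choose a constant $C_0$ such that, with $R=C_0/\varepsilon$, the curve $\gamma(s)=u_\varepsilon(\varepsilon s)/\varepsilon$ lies in $B_{R-1}$ and has length at most $R$.

Fix $\kappa\in(0,1)$ and let $\ell=1/\kappa$. Cut $\gamma$ into $n\le R/\ell$ consecutive arcs of length $\ell$, followed by a shorter remainder. Let the $i$-th arc run from $x_{i-1}$ to $x_i$. Let $a_i$ be the time integral of $L+W+E$ over this arc. By (2), $a_i\ge0$.

Define
$$f_i=e\cdot x_i-i,\qquad\hat f_i=\max_{0\le j\le i}f_j .$$
Call $i\ge1$ a *record* if $\hat f_i>\hat f_{i-1}$. For a record,
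$$\hat f_i-\hat f_{i-1}\le f_i-f_{i-1}\le e\cdot(x_i-x_{i-1})\le\ell. \tag{3}$$
Let $\mathcal B$ be the set of records whose arc meets $\{W<-\delta\}$.

*The set $\mathcal B$ is small.* If $i<j$ belong to $\mathcal B$, then $f_j>f_i$, so
$$e\cdot(x_j-x_i)\ge j-i\ge\max\{1,\kappa|x_j-x_i|\}.$$
Join the points $x_i$, $i\in\mathcal B$, in order by segments. Prolong both ends parallel to $e$, and parametrize by $t=e\cdot x\in[-R,R]$. The resulting curve $\zeta$ is $\ell$-Lipschitz and lies in $\bar B_{2R}$. So $\zeta\in\mathcal G(e,2\ell,R)$.

The intervals $[e\cdot x_i,\,e\cdot x_i+1)$, $i\in\mathcal B$, are disjoint and contained in $[-R,R]$. On each of them $\zeta$ is within $2\ell$ of a point where $W<-\delta$. Hence (N) gives
$$\delta\,\#\mathcal B\le\int_{-R}^Rh_{3\ell}(\zeta)\,dt=o(R).$$

*The other arcs.* We claim that for $i\notin\mathcal B$,
$$a_i\ge|p|(\hat f_i-\hat f_{i-1})-C_p .$$
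If $i$ is not a record, this follows from $a_i\ge0$. If $i$ is a record, then $W+E\ge\bar H(p)$ on its arc, and the claim follows from Lemma 5(a) and (3).

*Summation.* For $i\in\mathcal B$ use $a_i\ge0$ and (3). Since $\hat f_n-\hat f_0\ge f_n-f_0$ and $n\le\kappa R$,
$$\sum_ia_i\ge|p|(\hat f_n-\hat f_0)-nC_p-|p|\ell\,\#\mathcal B\ge p\cdot(x_n-x_0)-(|p|+C_p)\kappa R-o(R).$$
The remainder has nonnegative cost by (2), and displacement at most $\ell$. Multiply by $\varepsilon$, let $\varepsilon\to0$, and then let $\kappa\to0$. ∎

**Proposition 10.** Let $L$ be natural and assume (N). Suppose that $m_\varepsilon$ Γ-converges to $m$ along a sequence. If $u_\varepsilon\to u$ uniformly along that sequence, then
$$\liminf G_\varepsilon(u_\varepsilon)\ge\int_I\hat L(u,u')\,dt .$$

*Proof.* Passing to a subsequence, we may assume that the lower limit is a finite limit. Let $w_0=\sup W^-$. We may also assume that the nonnegative measures
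$$\nu_\varepsilon=\big[L(u_\varepsilon/\varepsilon,u_\varepsilon')+W(u_\varepsilon/\varepsilon)+w_0\big]dt$$
converge weakly-$*$ on $I$ to a measure $\nu$.

Fix an interior point $t$ at which $u'(t)$ and $\frac{d\nu}{dt}(t)$ exist. Take $p\in\mathbb R^d$ and $E>\hat H(u(t),p)$. Since $m(u(t))>-E$, Γ-convergence gives a neighbourhood of $u(t)$ on which $m_\varepsilon>-E$ for all small $\varepsilon$. Since $L$ is natural, (2) holds on $J=[t-\tau,t+\tau]$ for small $\tau$ and $\varepsilon$. By Lemma 9,
$$\nu(J)\ge\limsup\nu_\varepsilon(J)\ge p\cdot(u(t+\tau)-u(t-\tau))+2\tau(w_0-E).$$
Divide by $2\tau$, let $\tau\to0$, and take the supremum over $E$ and $p$. This gives $\frac{d\nu}{dt}\ge\hat L(u,u')+w_0$ a.e. Integrate, and use $\nu_\varepsilon(I)\to\nu(I)$. ∎

**Proof of Theorem 1(b).** If $V+W\ge\min V$, then $m_\varepsilon\equiv\min V$ and $\hat H=\bar H$. Propositions 8 and 10 give stability.

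If instead $(V+W)(y)<\min V$ at some $y$, the constant curves $\varepsilon y$ converge to $0$. Their energy is $(V+W)(y)<\bar F(0)$, so stability fails. ∎

## 6. Sharpness: proof of Theorem 1(c)

If $\widetilde W\preceq W$, covering $B_\rho$ by unit balls gives $\tilde g_\rho\le C_\rho g_{\rho+\rho_0}$ and $\tilde h_\rho\le Ch_{\rho+\rho_0}$. So $\widetilde W$ inherits (P) and (N), and one implication follows from part (b).

For the converse, assume the stability property stated in (c). We use Young's inequality in the form
$$|\xi|^r+a\ge c_*a^{1/r'}|\xi|\quad(a\ge0),\qquad c_*=r(r-1)^{-1/r'}, \tag{4}$$
with equality when $(r-1)|\xi|^r=a$.

**Necessity of (P).** Fix $\rho$, and take $V=0$ and $\widetilde W=g_\rho^{\,r'}$. Since $\tilde g_1\le|B_1|\,g_{\rho+1}$, we have $\widetilde W\preceq W$. So each polygon $u$ has a recovery sequence $v_\varepsilon$:
$$\int_0^1|v_\varepsilon'|^r\,dt+\int_0^1g_\rho(v_\varepsilon/\varepsilon)^{r'}dt\to\int_0^1|u'|^r\,dt .$$
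By weak lower semicontinuity, the second integral tends to $0$ and $\|v_\varepsilon'\|_r\to\|u'\|_r$. By uniform convexity, $v_\varepsilon\to u$ strongly in $W^{1,r}$. Hölder's inequality gives $\int g_\rho(v_\varepsilon/\varepsilon)|v_\varepsilon'|\,dt\to0$. Thus $u$ is clear.

**Necessity of (N).** Suppose (N) fails. Then there are $e,M,\rho$ and $c>0$ such that, for arbitrarily large $R$, some $\gamma\in\mathcal G(e,M,R)$ satisfies
$$\int_{-R}^Rh_\rho(\gamma)\,dt\ge cR. \tag{5}$$

*Step 1: a rational direction.* If $\tilde e$ is a unit vector with $|\tilde e-e|\le1/(2M)$, then $(\tilde e\cdot\gamma)'\in[\frac12,\frac32]$. Reparametrize $\gamma$ by $\tilde e\cdot\gamma$ and prolong it parallel to $\tilde e$. For any $\tilde R\in[MR,2MR]$ this gives an element of $\mathcal G(\tilde e,2M,\tilde R)$, along which the integral of $h_\rho$ is at least $cR/2$.

After changing $M$ and $c$, we may therefore assume that $e=k/|k|$ with $k\in\mathbb Z^d\setminus\{0\}$, and that $R$ is an integer multiple of $a=1/|k|$.

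*Step 2: a layered background.* Put $\psi(t)=\sin^2(\pi t/a)$ and $V(x)=\psi(e\cdot x)=\sin^2(\pi k\cdot x)$. Let $\sigma>0$ be the mean of $\psi^{1/r'}$. By (4), the action of any path from $0$ to $T\xi$ is at least $c_*\int_0^{Te\cdot\xi}\psi^{1/r'}$. Hence
$$\bar L(\xi)\ge c_*\sigma\,e\cdot\xi. \tag{6}$$
Let $w_0=\sup W^->0$ and $\rho_1=\rho+(M+1)a$, and define
$$\widetilde W=-V\,h_{\rho_1}/w_0 .$$
Then $\widetilde W\preceq W$ and $V+\widetilde W\ge0=\min V$. We show that this pair is not stable.

*Step 3: a staircase.* Let $t_i=ia$. For each $[t_i,t_{i+1}]\subset[-R,R]$, follow the segment $y(t)=\gamma(t_i)+(t-t_i)e$ for $t_i\le t\le t_{i+1}$. Then go straight to $\gamma(t_{i+1})$. This second segment lies in a hyperplane on which $V=\widetilde W=0$. The resulting path $\Sigma$ has length between $2R$ and $2(M+1)R$.

For $t,t'\in[t_i,t_{i+1}]$ we have $|y(t)-\gamma(t')|\le(M+1)a$, so $h_{\rho_1}(y(t))\ge h_\rho(\gamma(t'))$. Averaging over $t'$ and using (5),
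$$\int_{-R}^R\psi(t)^{1/r'}h_{\rho_1}(y(t))\,dt\ge\sigma cR .$$
Put $c'=c/(4r'w_0)$. Since $(1-s)^{1/r'}\le1-s/r'$ on $[0,1]$,
$$\int_\Sigma(V+\widetilde W)^{1/r'}ds\le2\sigma R\,(1-2c').$$
By the length bound, we can fix $\eta>0$, independent of $R$, such that
$$\int_\Sigma(V+\widetilde W+\eta)^{1/r'}ds\le2\sigma R\,(1-c').$$

*Step 4: a competitor.* Traverse $\Sigma$ at speed $\big((V+\widetilde W+\eta)/(r-1)\big)^{1/r}$. This speed lies between two positive constants, so the duration $S$ is comparable to $R$. By the equality case of (4), the perturbed action is at most $2c_*\sigma R(1-c')$.

Rescale space and time by $\varepsilon=1/S$. We obtain uniformly bounded, uniformly Lipschitz curves $u_\varepsilon$ on $[0,1]$. Along a subsequence, $u_\varepsilon\to u$ uniformly and $2R/S\to b=e\cdot(u(1)-u(0))>0$. For the energies built with $\widetilde W$, (6) gives
$$\liminf G_\varepsilon(u_\varepsilon)\le(1-c')\,c_*\sigma b<c_*\sigma b\le\bar F(u).$$
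This contradicts stability. ∎

## 7. Proof of Theorem 3

For $\mu\le\min V$, define
$$\Lambda(\mu,\xi)=\inf_{0<\theta\le1}\{\theta\bar L(\xi/\theta)+(1-\theta)\mu\}.$$
This is finite and nondecreasing in $\mu$. It is convex in $\xi$, because the expression in braces is jointly convex in $(\theta,\xi)$. Its conjugate is
$$\sup_{0<\theta\le1}\{\theta\bar H(p)-(1-\theta)\mu\}=\max\{\bar H(p),-\mu\}.$$
Hence $\hat L(x,\xi)=\Lambda(m(x),\xi)$. In particular $\hat L(x,0)=m(x)$.

Suppose that $m_\varepsilon$ Γ-converges to $m$. The lower bound is Proposition 10. For the upper bound, let $G''(u;J)$ be the upper Γ-limit on $J$, taken among curves with the same endpoint values as $u$. It is subadditive over adjacent intervals. It is also lower semicontinuous among curves with given endpoints.

*Affine pieces.* Let $u$ have constant slope $\xi$ on $J=[t_1,t_2]$. Take a sequence given by Proposition 8 on $[t_1+\tau,t_2-\tau]$. Connect its ends to $u(t_1)$ and $u(t_2)$ by rescaled paths from Lemma 7, with $S=\tau/\varepsilon$ and $M=|\xi|+1$. These paths converge uniformly to $u$, and cost at most $2C_M\tau$ in total. Letting $\tau\to0$,
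$$G''(u;J)\le|J|\,\bar L(\xi). \tag{7}$$

*Pauses.* For a constant curve $u\equiv x$ we have
$$G''(u;J)\le|J|\,m(x). \tag{8}$$
If $m(x)=\min V$, this is (7). Otherwise there are $x_\varepsilon\to x$ with $(V+W)(x_\varepsilon/\varepsilon)\to m(x)$. Rest at $x_\varepsilon$ during $[t_1+\tau,t_2-\tau]$, and connect as before.

*General curves.* Let $u\in W^{1,r}(I;\mathbb R^d)$ and $\delta>0$. Take a partition of $I$. Split each of its intervals at a minimum point of the lower semicontinuous function $m\circ u$. On each resulting interval $J$, the function $m\circ u$ attains its minimum $\mu_J$ at an endpoint.

Let $\xi_J$ be the mean of $u'$ over $J$. Choose $\theta$ that is optimal up to $\delta$ for $\Lambda(\mu_J,\xi_J)$. Let $w$ agree with $u$ at both ends of $J$, rest at the minimizing endpoint for a time $(1-\theta)|J|$, and be affine during the remaining time. By (7), (8), Jensen's inequality, and monotonicity in $\mu$,
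$$G''(w;I)\le\sum_J|J|\big(\Lambda(\mu_J,\xi_J)+\delta\big)\le\int_I\hat L(u,u')\,dt+\delta|I| .$$
As the mesh tends to $0$, $w\to u$ uniformly. Lower semicontinuity and $\delta\to0$ give the upper bound.

Conversely, suppose that $G_\varepsilon$ Γ-converges along a sequence. Every subsequence of $m_\varepsilon$ has a Γ-convergent subsequence. By what we have proved, its limit $m$ is determined by the values of the Γ-limit of $G_\varepsilon$ on constant curves. So the whole sequence $m_\varepsilon$ Γ-converges. ∎

## 8. Proof of Theorem 2

A curve $u$ is clear exactly when, for every $\rho$,
$$\Delta_\varepsilon(u):=\inf_v\Big\{\|v-u\|_{W^{1,1}}+\int_Ig_\rho(v/\varepsilon)|v'|\,dt\Big\}\to0 .$$
Each $\Delta_\varepsilon$ is $1$-Lipschitz, so clear curves form a closed subset of $W^{1,1}$. Also, for any straight segment $\Sigma$, Tonelli's theorem gives
$$\int_\Sigma g_\rho\,ds\le2\rho\int_{\Sigma+B_\rho}g\,dx. \tag{9}$$

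**(i)** The hypothesis implies $R^{-d}\int_{B_R}g_\rho\to0$. For a polygon $u$ and $\eta\in(0,1)$,
$$\int_{B_\eta}\int_Ig_\rho\Big(\frac{u+z}\varepsilon\Big)|u'|\,dt\,dz\le C\varepsilon^d\int_{B_{C/\varepsilon}}g_\rho\to0 .$$
Taking $v=u+z$ for a suitable $z\in B_\eta$ gives $\limsup\Delta_\varepsilon(u)\le\eta|I|$. Since $\eta$ is arbitrary, $u$ is clear.

**(ii)** Here each $g_\rho$ is bounded. We first show that (P) then follows if a dense set of segments is clear.

By closedness, all segments are clear. Given a polygon, take approximating curves for each of its edges. Near each vertex time $t_j$, replace them on $[t_j-\tau,t_j+\tau]$ by the affine interpolation of their values at $t_j\pm\tau$. This gives $\limsup\Delta_\varepsilon(u)\le C\tau$, and we let $\tau\to0$.

The segments $[a,b]$ in (ii) are clear by (9), with $v_\varepsilon=u$.

**(iii)** If (T) holds for almost every $\xi$, then by Fubini's theorem it holds almost everywhere in almost every two-dimensional subspace. Let $\Pi$ be a subspace of this kind. By (9) and dominated convergence,
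$$\frac1{R^2}\int_{\Pi\cap B_R}g_\rho\,d\mathcal H^2\le\int_{\Pi\cap S^{d-1}}\frac1R\int_0^Rg_\rho(t\xi)\,dt\,d\mathcal H^1(\xi)\to0 .$$
The argument for (i), with translations in $\Pi$, shows that every segment in $\Pi$ is clear. Every segment of $\mathbb R^d$ lies in some two-dimensional subspace. So we obtain a dense set of clear segments, and conclude as in (ii).

**(iv) and (v)** We have $h_\rho\le\delta+(\sup W^-)\mathbf 1_{D_\delta+B_\rho}$. It suffices to show that curves in $\mathcal G(e,M,R)$ spend time $o(R)$ in $D_\delta+B_\rho$, uniformly. Since $e\cdot\gamma(t)=t$, the times at which such a curve visits a ball of radius $a$ lie in an interval of length $2a$. In case (iv), apply this to a cover of $D_\delta\cap B_{MR+\rho}$, with each radius increased by $\rho$.

In case (v), $D_\delta+B_\rho\subset Z+B_a$ for some $a$. Given $N>2a$, the points of $Z$ are $N$-separated after removing finitely many. Visits to distinct remaining balls are at least $(N-2a)/M$ apart in time. So the total time is at most $C_N+4aMR/(N-2a)$. Divide by $R$, let $R\to\infty$, and then let $N\to\infty$.

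**The case $d=1$.** Sufficiency follows from (i) and Theorem 1(a). For necessity, let $\sigma=\int_0^1(V+1)^{1/r'}$. An increasing solution of $(r-1)|\gamma'|^r=V(\gamma)+1$ has a mean velocity $\xi>0$. By the equality case of (4),
$$\bar L(\xi)+1\le c_*\sigma\xi .$$
Let $u_\varepsilon$ be a recovery sequence for $u(t)=\xi(t-\frac12)$. By (4),
$$c_*\sigma\xi+o(1)\ge G_\varepsilon(u_\varepsilon)+1\ge c_*\,\varepsilon\int_{u_\varepsilon(0)/\varepsilon}^{u_\varepsilon(1)/\varepsilon}(V+W+1)^{1/r'}dx .$$
With $W$ omitted, the right side tends to $c_*\sigma\xi$. So the nonnegative function $f=(V+W+1)^{1/r'}-(V+1)^{1/r'}$ satisfies $R^{-1}\int_{-R}^Rf\to0$. Since $V$ is bounded, $g\le\delta+C_\delta f$ for every $\delta>0$. This gives (i). ∎

**Remark.** Suppose $W\ge0$ satisfies (T) for a dense set of $\xi$. By Hölder's inequality, (9) and closedness, every curve $u(t)=t\xi$ is clear. Proposition 8, with lower semicontinuity at $\xi=0$, shows that the Γ-limit at these curves equals $\bar F$. So this part of [1, Theorem 3.3] holds for every background, with no $L^p_{\rm unif}$ assumption.

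## 9. Hamilton–Jacobi equations

Let $W$ be bounded, and let $\Phi$ be bounded and uniformly continuous. Define
$$U_\varepsilon(x,t)=\inf\{\Phi(u(0))+G_\varepsilon(u;[0,t]):u(t)=x\}.$$
For $L=|\xi|^2+V$ and uniformly continuous $W$, this is the Lax formula for the viscosity solution of
$$\partial_tU_\varepsilon+\tfrac14|\nabla U_\varepsilon|^2=(V+W)(x/\varepsilon),\qquad U_\varepsilon(\cdot,0)=\Phi ;$$
see [1, Section 5.2].

**Corollary 11.** In the stable cases of Theorem 1(a) and (b), $U_\varepsilon$ converges locally uniformly on $\mathbb R^d\times[0,\infty)$ to the Hopf–Lax solution of $\partial_tU+\bar H(\nabla U)=0$ with initial datum $\Phi$. In the setting of Theorem 3, along any sequence for which $m_\varepsilon$ Γ-converges, $U_\varepsilon$ converges locally uniformly to the value function $U$ of $\hat L$.

*Proof.* The Γ-convergence proofs above apply on every compact interval. It suffices to show that $U_\varepsilon(x_\varepsilon,t_\varepsilon)\to U(x,t)$ whenever $(x_\varepsilon,t_\varepsilon)\to(x,t)$.

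Let $t>0$. Curves of bounded energy are uniformly Hölder continuous. We can move their final points by $o(1)$, by appending unit-speed segments. We can also change their durations by $o(1)$, by removing an initial piece or adding an initial pause. These operations increase the energy by at most $o(1)$, and move the initial point by $o(1)$.

Applied to recovery sequences, they give $\limsup U_\varepsilon(x_\varepsilon,t_\varepsilon)\le U(x,t)$. Applied to almost minimizers, together with the Arzelà–Ascoli theorem and the Γ-liminf inequality, they give $\liminf U_\varepsilon(x_\varepsilon,t_\varepsilon)\ge U(x,t)$.

The case $t=0$ follows from the bounds, valid for $s>0$,
$$\inf_y\{\Phi(y)+c_1|x-y|^rs^{1-r}\}-Cs\le U_\varepsilon(x,s)\le\Phi(x)+Cs.\qquad∎$$

**Remark.** Proposition 4 also disproves the evolutionary statement [1, Theorem 5.2]. Take $u$ and $\theta$ as in its proof, and let $\Phi_n(y)=\min\{2,n|y-u(0)|\}$. The unperturbed solution is at most $\theta^2$ at $(u(1),1)$.

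If $U_\varepsilon$ converged to it for every $n$, there would be $\varepsilon_n\to0$ and curves $u_n$ ending at $u(1)$ with
$$\Phi_n(u_n(0))+G_{\varepsilon_n}(u_n)\le\theta^2+1/n .$$
Then $u_n(0)\to u(0)$ and $\limsup\int|u_n'|^2\le|u(1)-u(0)|^2$. Hence $u_n\to u$ uniformly, contradicting (1).
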